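\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}{Question}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Kashiwara's involution from the cactus relation]{Kashiwara's involution from the cactus relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamnitzer and Tingley proved, using MV polytopes, that the crystal commutor acts on highest weight elements by Kashiwara's involution. We deduce this from the cactus relation and Kashiwara's embedding theorem by a short induction. The argument also shows that no other commutor satisfies the cactus relation.
\end{abstract}

\maketitle

\section{Introduction}

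Fix a complex reductive Lie algebra $\g$. For any two $\g$-crystals $A$ and $B$, Henriques and Kamnitzer \cite{HK}, building on an idea of Berenstein, used the Sch\"utzenberger involution to define a natural isomorphism $\sigma_{A,B} : A \otimes B \to B \otimes A$, called the commutor. Kamnitzer and Tingley \cite{KT} showed that it sends a highest weight element $b_\lambda \otimes c$ of $B_\lambda \otimes B_\mu$ to $b_\mu \otimes *c$, where $*$ is Kashiwara's involution on $B_\infty$. Their proof, the only earlier one that we know of, computes the string data of both sides along a reduced word for the long element. It relies on results of Littelmann \cite{L} and on the description of string data and of $*$ by MV polytopes \cite{Kam}.

This note gives a proof that needs no reduced words, no string data and no model for the crystals. The idea is to bring in a third tensor factor $B_\gamma$. For a suitable $\gamma$, Kashiwara's embedding theorem says that exchanging the last two factors of $b_\lambda \otimes c \otimes b_\gamma$ splits a power of one operator $f_i$ off $*c$. The cactus relation says that the same power splits off the image of $b_\lambda \otimes c$ under the commutor. The theorem follows by induction.

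We quote two standard results of Kashiwara about $*$, neither of which involves a commutor or the Sch\"utzenberger involution. About $\sigma$ we use only naturality and the cactus relation, which are immediate from its definition. So the proof also shows that these two properties characterize the commutor.

\subsection{Acknowledgments}
The suggestion that Kashiwara's embedding and the cactus relation might be connected is due to Kamnitzer and Tingley \cite[Question 1]{KT}. Lemma \ref{exchange} below is that embedding rewritten in terms of the crystals $B_\lambda$, and the device of a weight vanishing on one simple coroot goes back to Kashiwara's construction of it \cite{Kas1}. The idea of breaking a commutor into simpler ones by the cactus relation appears in the work of Lenart \cite{Len} and Westbury \cite{W} on local rules.

\section{Background}

\subsection{Notation and terminology} \label{notation}
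Our conventions are those of \cite{Kas2} and \cite{KT}.
\begin{itemize}
\item The simple roots, simple coroots and fundamental weights are $\alpha_i$, $\alpha_i^\vee$ and $\Lambda_i$, for $i \in I$. We abbreviate $\langle \lambda, \alpha_i^\vee \rangle$ to $\lambda_i$.

\item For dominant $\lambda$, we write $B_\lambda$ for the crystal of the irreducible representation of highest weight $\lambda$, and $b_\lambda$ for its highest weight element. Apart from $B_\infty$ and $C_i$ below, a crystal is a disjoint union of copies of the $B_\lambda$. Morphisms preserve weights and commute with the operators $e_i$ and $f_i$.

\item In such a crystal, $\varepsilon_i(b)$ and $\varphi_i(b)$ count how many times $e_i$ and $f_i$ can be applied to $b$ without giving $0$. Their difference is $\varphi_i(b) - \varepsilon_i(b) = \wt(b)_i$.

\item Each $b \in B_\lambda$ is carried to $b_\lambda$ by a monomial in the $e_j$. The length of this monomial is the height of $\lambda - \wt(b)$, which we call the \emph{depth} of $b$. In particular, an element of $B_\lambda$ of weight $\lambda - n\alpha_i$ must equal $f_i^n b_\lambda$, and is killed by $e_j$ for all $j \neq i$.

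\item The tensor product is associative, and its operators are
\begin{align*}
e_i(x \otimes y) &=
\begin{cases}
e_i x \otimes y & \text{if } \varphi_i(x) \geq \varepsilon_i(y),\\
x \otimes e_i y & \text{if } \varphi_i(x) < \varepsilon_i(y),
\end{cases}\\
f_i(x \otimes y) &=
\begin{cases}
f_i x \otimes y & \text{if } \varphi_i(x) > \varepsilon_i(y),\\
x \otimes f_i y & \text{if } \varphi_i(x) \leq \varepsilon_i(y).
\end{cases}
\end{align*}
Thus $x \otimes y$ is highest weight, meaning killed by every $e_i$, exactly when $x$ is highest weight and $\varepsilon_i(y) \leq \varphi_i(x)$ for all $i$.
\end{itemize}

\subsection{Kashiwara's involution on $B_\infty$}
Let $B_\infty$ be the crystal of $U_q^-(\g)$. Its only highest weight element is $b_\infty$, of weight $0$. Here $\varepsilon_i$ is defined as before, and $\varphi_i(b) := \varepsilon_i(b) + \wt(b)_i$. For each dominant $\lambda$ there is an injection $\iota : B_\lambda \to B_\infty$ that sends $b_\lambda$ to $b_\infty$, lowers weights by $\lambda$, and commutes with every $e_i$. Consequently, for $x \in B_\lambda$,
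\begin{equation} \label{iota}
\varphi_i(\iota x) = \varphi_i(x) - \lambda_i, \qquad \text{and} \qquad \iota(f_i x) = f_i(\iota x) \ \text{ if } f_i x \neq 0.
\end{equation}

Kashiwara's involution $* : B_\infty \to B_\infty$ is the weight preserving involution induced by the antiautomorphism of $U_q^-(\g)$ that fixes the Chevalley generators \cite[Theorem 2.1.1]{Kas1}. The first of the two facts we need about it is already required to state the main theorem.

\begin{Proposition}[{\cite[Proposition 8.2]{Kas2}}] \label{image}
An element $b \in B_\infty$ lies in $\iota(B_\lambda)$ if and only if $\varepsilon_j(*b) \leq \lambda_j$ for all $j \in I$.
\end{Proposition}

The second is the embedding theorem. Let $C_i = \{ [n] : n \in \mathbb{Z} \}$ be the elementary crystal, in which
\[
\wt [n] = -n\alpha_i, \quad \varepsilon_i[n] = n = -\varphi_i[n], \quad e_i[n] = [n-1], \quad f_i[n] = [n+1],
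\]
while $e_j = f_j = 0$ and $\varepsilon_j = \varphi_j = -\infty$ for $j \neq i$. The product $B_\infty \otimes C_i$ is formed by the rule above.

\begin{Proposition}[{\cite[Theorem 2.2.1]{Kas1}}] \label{embedding}
For each $i \in I$, the map $\Psi_i : B_\infty \to B_\infty \otimes C_i$ given by
\[
\Psi_i(b) = *\big(e_i^a(*b)\big) \otimes [a], \qquad a = \varepsilon_i(*b),
\]
commutes with $e_j$ for all $j \in I$.
\end{Proposition}

\subsection{The commutor}
The Sch\"utzenberger involution $\xi$ of $B_\lambda$ acts on weights by the long element $w_0$ and interchanges $e_i$ with $f_{\theta(i)}$, where $\alpha_{\theta(i)} = -w_0 \alpha_i$. On a general crystal it acts componentwise. The commutor of \cite[Section 2.2]{HK} is the crystal isomorphism
\begin{equation} \label{def}
\sigma_{A,B} : A \otimes B \to B \otimes A, \qquad a \otimes b \mapsto \xi\big(\xi(b) \otimes \xi(a)\big).
\end{equation}
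It is natural in $A$ and $B$, because $\xi$ commutes with morphisms. It also satisfies the \emph{cactus relation} \cite[Theorem 3]{HK}:
\begin{equation} \label{cactus}
\sigma_{A, C \otimes B} \circ (1 \otimes \sigma_{B,C}) = \sigma_{B \otimes A, C} \circ (\sigma_{A,B} \otimes 1).
\end{equation}
Indeed, since $\xi^2 = 1$, each side sends $a \otimes b \otimes c$ to $\xi\big(\xi(c) \otimes \xi(b) \otimes \xi(a)\big)$.

\section{Main theorem}

Suppose that $b_\lambda \otimes c \in B_\lambda \otimes B_\mu$ is highest weight, so that $\varepsilon_j(c) \leq \lambda_j$ for all $j$. By Proposition \ref{image}, $*(\iota c)$ is the image under $\iota$ of a unique element of $B_\lambda$. As in \cite{KT}, we call this element $*c$.

\begin{Theorem} \label{main}
Let $\sigma_{A,B} : A \otimes B \to B \otimes A$ be any natural family of crystal isomorphisms satisfying the cactus relation \eqref{cactus}, for instance the commutor \eqref{def}. Then
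\[
\sigma_{B_\lambda, B_\mu}(b_\lambda \otimes c) = b_\mu \otimes *c
\]
for all dominant $\lambda, \mu$ and every highest weight element $b_\lambda \otimes c$ of $B_\lambda \otimes B_\mu$.
\end{Theorem}

The case of the commutor \eqref{def} is \cite[Theorem 3.1]{KT}.

\section{Proof} \label{proof}

Fix $\sigma$ as in the theorem, and fix $\lambda$. Call an element $y$ of a crystal $Y$ \emph{admissible} if $b_\lambda \otimes y$ is highest weight. In that case, let $S(y) \in B_\lambda$ be the last factor of $\sigma_{B_\lambda, Y}(b_\lambda \otimes y) \in Y \otimes B_\lambda$. An isomorphism $\phi : Y \to Y'$ preserves admissibility, and naturality gives
\begin{equation} \label{natural}
S(\phi(y)) = S(y).
\end{equation}
If $c \in B_\mu$ is admissible, then $\sigma(b_\lambda \otimes c)$ is highest weight, so it equals $b_\mu \otimes S(c)$. We must therefore show that $\iota S(c) = *(\iota c)$.

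The first lemma comes from the cactus relation.

\begin{Lemma} \label{peel}
Let $y = x \otimes f_i^n b_\nu$ be an admissible element of $B_\eta \otimes B_\nu$, and assume that $n = 0$ or $\eta_i = 0$. Then $x$ is admissible and $S(y) = f_i^n S(x)$.
\end{Lemma}

\begin{proof}
Since $(b_\lambda \otimes x) \otimes f_i^n b_\nu$ is highest weight, so is $b_\lambda \otimes x$. Put
\[
z = \sigma(b_\lambda \otimes x) = b_\eta \otimes S(x),
\]
and let $Z \subset B_\eta \otimes B_\lambda$ be the component with highest weight element $z$.

Apply \eqref{cactus} to $b_\lambda \otimes x \otimes f_i^n b_\nu$. On the left, the last factor of the result is $S(\sigma(y))$, which is $S(y)$ by \eqref{natural}. On the right, the result is $\sigma(z \otimes f_i^n b_\nu)$. This element is highest weight, and by naturality it lies in $B_\nu \otimes Z$. So it is $b_\nu \otimes z'$ for some $z' \in Z$ of weight $\wt(z) - n\alpha_i$, which forces $z' = f_i^n z$. Finally $f_i^n z = b_\eta \otimes f_i^n S(x)$, because $n = 0$ or $\varphi_i(b_\eta) = 0$. Comparing last factors gives the claim.
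\end{proof}

The second lemma comes from the embedding theorem.

\begin{Lemma} \label{exchange}
Let $c \in B_\mu$, $i \in I$ and $a = \varepsilon_i(*(\iota c))$. There are a dominant weight $\gamma$ with $\gamma_i = 0$ and an element $d \in B_\gamma$ such that
\[
*(\iota c) = f_i^a \big({*}(\iota d)\big) \qquad \text{and} \qquad \sigma(c \otimes b_\gamma) = d \otimes f_i^a b_\mu.
\]
\end{Lemma}

\begin{proof}
Let $u = e_i^a(*(\iota c))$ and $\gamma = \sum_j \varepsilon_j(u) \Lambda_j$, so that $\gamma_i = 0$. Proposition \ref{image} shows that $a \leq \mu_i$ and that $*u = \iota d$ for some $d \in B_\gamma$. The first equation follows, and $\Psi_i(\iota c) = \iota d \otimes [a]$.

On the elements $x \otimes f_i^n b_\mu$ of $B_\gamma \otimes B_\mu$, where $x \in B_\gamma$ and $0 \leq n \leq \mu_i$, define an injective map to $B_\infty \otimes C_i$ by
\[
\kappa(x \otimes f_i^n b_\mu) = \iota x \otimes [n].
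\]
The operators $e_j$ send such elements to elements of the same form or to $0$, and they commute with $\kappa$. Indeed, for $j \neq i$, the operator $e_j$ acts on the first factor on both sides. For $j = i$, we have $\varphi_i(x) = \varphi_i(\iota x) \geq 0$ by \eqref{iota}, since $\gamma_i = 0$. So on both sides $e_i$ acts on the first factor if $\varphi_i(x) \geq n$, and otherwise replaces $n$ by $n-1$.

Choose a monomial $E$ in the $e_j$ with $Ec = b_\mu$. By Proposition \ref{embedding},
\[
\kappa\big(E(d \otimes f_i^a b_\mu)\big) = E\,\Psi_i(\iota c) = \Psi_i(b_\infty) = b_\infty \otimes [0] = \kappa(b_\gamma \otimes b_\mu),
\]
so $E(d \otimes f_i^a b_\mu) = b_\gamma \otimes b_\mu$. On the other hand, the tensor product rule gives $E(c \otimes b_\gamma) = b_\mu \otimes b_\gamma$. Hence $E\,\sigma(c \otimes b_\gamma)$ has weight $\gamma + \mu$, and so it too equals $b_\gamma \otimes b_\mu$. Since $E$ is injective on the elements that it does not kill, the second equation follows.
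\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We show that $\iota S(c) = *(\iota c)$ for every $\mu$ and every admissible $c \in B_\mu$, by induction on the depth of $c$. If $c = b_\mu$, both sides have weight $0$, so both are $b_\infty$.

Otherwise $*(\iota c) \neq b_\infty$, so we can choose $i$ with $a = \varepsilon_i(*(\iota c)) > 0$. Take $\gamma$ and $d$ from Lemma \ref{exchange}. The element $c \otimes b_\gamma$ is admissible because $c$ is, and hence so is its image $d \otimes f_i^a b_\mu$ under $\sigma$. Now
\[
S(c) = S(c \otimes b_\gamma) = S(d \otimes f_i^a b_\mu) = f_i^a S(d),
\]
using in turn Lemma \ref{peel} with $n = 0$, equation \eqref{natural}, and Lemma \ref{peel} with $\gamma_i = 0$. The last step also shows that $d$ is admissible. As $*$ preserves weights, the depth of $d$ is $a$ less than that of $c$. So by \eqref{iota} and induction,
\[
\iota S(c) = f_i^a \big(\iota S(d)\big) = f_i^a \big({*}(\iota d)\big) = *(\iota c). \qedhere
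\]
\end{proof}

\section{Questions}

Kamnitzer and Tingley asked how the embedding $\Psi_i$ is related to the cactus relation \cite[Question 1]{KT}. Section \ref{proof} gives one answer: the embedding computes $*$ recursively, and the cactus relation makes the commutor obey the same recursion.

Nothing in Section \ref{proof} uses that $\g$ is finite dimensional, and Propositions \ref{image} and \ref{embedding} hold for all symmetrizable Kac-Moody algebras. Theorem \ref{main} is therefore valid in that generality. A natural family $\sigma$ is determined by its values on the highest weight elements of the products $B_\lambda \otimes B_\mu$, so at most one such family satisfies the cactus relation. Savage \cite[Theorem 6.4]{S} proved, using quiver varieties and folding, that the family defined by $*$ does satisfy it. Together these results show that the crystals of a symmetrizable Kac-Moody algebra carry exactly one coboundary structure. Outside finite type, our argument supplies only the uniqueness.

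\begin{Question}
Can Savage's theorem also be deduced from Propositions \ref{image} and \ref{embedding} by a direct induction?
\end{Question}

\end{document}
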